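# A short proof of the Kalton–Le Merdy similarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Le Merdy answered a question of Peller by computing the best power bound, up to similarity, of certain multipliers on weighted Hardy spaces. We give a short, self-contained proof of their exact formula for every $A_2$ weight. The main step is Parseval's identity, which turns any finite basis of a Hilbert space into an explicit polynomial weight. No Banach limits, representing measures, outer functions or $H^p$ theory are needed.

## 1. The theorem

Integrals are taken over the unit circle $\mathbb T$ with normalized Lebesgue measure. A *weight* is a nonnegative, nonzero element $w$ of $L^1$. We put $\|f\|_w^2=\int|f|^2w$, and write $v\sim w$ if $C^{-1}w\le v\le Cw$ for some constant $C$. The space $H^2(w)$ is the closure in $L^2(w)$ of the polynomials in $z$.

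For a trigonometric polynomial $f$, let
$$Q_jf=\sum_{k\ge j}\hat f(k)z^k,\qquad R=Q_0 .$$
Let $\|R\|_w\in[1,\infty]$ be the norm of $R$ with respect to $\|\cdot\|_w$. Every $Q_j=z^jRz^{-j}$ has the same norm. As in [KL], $w\in A_2$ means that $w$ is a weight and $\|R\|_w<\infty$. This property is preserved by $\sim$.

For an operator $T$ on a Hilbert space, put
$$\kappa(T)=\inf_{A\text{ invertible}}\ \sup_{n\ge0}\|(A^{-1}TA)^n\| .$$
Equivalently, $\kappa(T)$ is the infimum of $\sup_n\|T^n\|_*$ over all equivalent Hilbert norms $\|\cdot\|_*$.

Foguel [F] found a power-bounded operator that is not similar to a contraction. Peller [P] asked whether $\kappa(T)=1$ nevertheless holds for every power-bounded $T$. Kalton and Le Merdy showed that $\kappa(T)$ can be arbitrarily large, by proving the following formula [KL, Theorem 3.4].

**Theorem.** *Let $w\in A_2$ and $p=\sup\{a>0:w^a\in A_2\}$. Suppose that $0\le\lambda_0\le\lambda_1\le\dots<1$ and $(1-\lambda_k)/(1-\lambda_{k-1})\to0$. Then $Tz^k=\lambda_kz^k$ defines a power-bounded operator on $H^2(w)$, and*
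$$\kappa(T)=\sec\frac{\pi}{2p},$$
*where the right side is $1$ if $p=\infty$.*

### What is new

The only earlier proof I know is that of [KL]. It builds a shift-invariant norm, represents that norm by a weight, and then applies Hardy space theory to this possibly unbounded weight.

Here we work instead on finite blocks of frequencies. On a block, Lemma 1 gives an explicit weight, which is a strictly positive trigonometric polynomial. This makes the function theory elementary, and both inequalities of the theorem follow from a single proposition.

| Step | In [KL] | Here |
|---|---|---|
| From a norm to a weight | Banach limit, Herglotz's theorem, identification of the measure | Parseval's identity |
| From a weight to an analytic function | $\log w\in L^1$, outer functions, factorization in $H^1$, Hahn–Banach | Factoring a polynomial, Hahn–Banach |
| Taking powers | Passage to $H^q$, $q<1$, and back to $H^1$ | Binomial series |
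| Back to a bound for $R$ | Angle lemma, converse Helson–Szegő criterion | Cauchy–Schwarz |
| From $T^n$ to $Q_j$ | Norm estimate on the whole space | Convergence of finite diagonal matrices |

The return from finite blocks uses Fejér's theorem, Fatou's lemma and one weak\* convergent subsequence.

Three ideas are retained from [KL]: summation by parts, the choice of powers of $T$ that approximate $Q_j$, and taking powers of a function with values in a sector. Lemmas 2 and 3 are known forms of the Helson–Szegő theorem [HS] for bounded weights; see also [CS]. We prove them directly, the first by the argument of Céa's lemma [C] and the second by the classical duality method.

## 2. Three lemmas

**Lemma 1.** *Let $(x_k)$ be a finite family of nonzero vectors in a Hilbert space, indexed by integers. Suppose that*
$$\Big\|\sum_{k\ge j}c_kx_k\Big\|\le M\Big\|\sum_kc_kx_k\Big\|$$
*for all $j$ and all scalars $c_k$. Then the weight $v(\zeta)=\|\sum_k\zeta^{-k}x_k\|^2$ satisfies $\|R\|_v\le M$.*

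*Proof.* For a trigonometric polynomial $f$, Parseval's identity applied to $f(\zeta)\sum_k\zeta^{-k}x_k$ gives
$$\|f\|_v^2=\sum_{j\in\mathbb Z}\Big\|\sum_k\hat f(k-j)\,x_k\Big\|^2 .$$
Replacing $f$ by $Rf$ deletes the terms with $k<j$ from each inner sum. ∎

Let $H^\infty$ be the set of functions in $L^\infty$ whose negative Fourier coefficients vanish. Convolving coefficients shows that it is a closed subalgebra of $L^\infty$ on which $\int$ is multiplicative. From now on, $\varphi$ denotes an angle in $(0,\pi/2)$.

**Lemma 2.** *If $0\ne h\in H^\infty$ and $\operatorname{Re}h\ge|h|\cos\varphi$, then $\|R\|_{|h|}\le\sec\varphi$.*

*Proof.* Let $f$ be a trigonometric polynomial and $g=Rf$. The product $g\,\overline{(f-g)}$ has only positive frequencies, so $\int hg\,\overline{(f-g)}=0$. Hence
$$\cos\varphi\,\|g\|_{|h|}^2\le\operatorname{Re}\int hg\bar g=\operatorname{Re}\int hg\bar f\le\|g\|_{|h|}\|f\|_{|h|}.\qquad∎$$

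**Lemma 3.** *If $v$ is a bounded weight and $\|R\|_v\le\sec\varphi$, then $|h-v|\le v\sin\varphi$ for some $h\in H^\infty$.*

*Proof.* Put $s=\sin\varphi$, and let $F\neq0$ be a polynomial with $F(0)=0$. Let $B$ be the product of the factors $(z-c)/(1-\bar cz)$ over the zeros $c$ of $F$ with $|c|<1$, counted with multiplicity. Then $F/B$ is a polynomial without zeros in the open disc. Taking square roots of its linear factors, set
$$f=\sqrt{F/B},\qquad g=Bf .$$
Both functions are holomorphic in the disc and continuous on its closure, hence uniform limits of polynomials. Also $g(0)=0$, $fg=F$, and $|f|^2=|g|^2=|F|$ on $\mathbb T$.

The hypothesis therefore gives $\cos\varphi\,\|f\|_v\le\|f-s\bar g\|_v$. Squaring,
$$(1-s^2)\int|F|v\le(1+s^2)\int|F|v-2s\operatorname{Re}\int Fv .$$
Since $F$ may be multiplied by any unimodular constant, $|\int Fv|\le s\int|F|v$.

By the Hahn–Banach theorem in $L^1(v)$, there is a measurable function $b$ with $|b|\le s$ and $\int Fv=\int Fbv$ for all such $F$. Taking $F=z,z^2,\dots$ shows that $h=(1-b)v$ belongs to $H^\infty$. ∎

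## 3. From finite blocks to powers of the weight

For $m\ge0$ and $N\ge1$, let $E_{m,N}=\operatorname{span}(z^m,\dots,z^{m+N-1})$.

**Proposition.** *Let $w$ be a weight and $\|\cdot\|_*$ an equivalent Hilbert norm on $H^2(w)$. Suppose that*
$$\text{for each }N\text{ there is an }m\text{ such that }\ \|Q_j|_{E_{m,N}}\|_*\le\sec\varphi\ \text{ for all }j.\tag{1}$$
*If $0<a<\pi/(2\varphi)$, then $w^a\sim u$ for a weight $u$ with $\|R\|_u\le\sec(a\varphi)$. In particular, $w^a\in A_2$.*

*Proof.* For each $N$, take $m$ from (1) and define
$$v_N(\zeta)=\frac1N\Big\|\sum_{k=m}^{m+N-1}\zeta^{-k}z^k\Big\|_*^2,\qquad\zeta\in\mathbb T,$$
where the norm is taken in the variable $z$. This function is continuous and strictly positive, and $\|R\|_{v_N}\le\sec\varphi$ by Lemma 1. The same formula with $\|\cdot\|_w$ in place of $\|\cdot\|_*$ gives the Fejér mean $w_N$ of $w$. Thus $v_N\sim w_N$, uniformly in $N$.

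Lemma 3 gives $h_N\in H^\infty$ with $|h_N-v_N|\le v_N\sin\varphi$. Hence $|\arg h_N|\le\varphi$, and $|h_N|\sim w_N$ uniformly in $N$.

Each $h_N$ takes its values in a compact subset of the open right half-plane. On such a set, the binomial series of the principal power $\xi^a$ about a sufficiently large positive centre converges uniformly. So $h_N^a\in H^\infty$ and $\int h_N^a=(\int h_N)^a$. Put $u_N=|h_N|^a$. Since $|\arg h_N^a|\le a\varphi$, Lemma 2 gives
$$\|R\|_{u_N}\le\sec(a\varphi),\tag{2}$$
and we also have
$$\cos(a\varphi)\int u_N\le\operatorname{Re}\int h_N^a\le\Big(\int|h_N|\Big)^a.\tag{3}$$

It remains to let $N\to\infty$. Write $u_N=b_Nw_N^a$, where $C^{-1}\le b_N\le C$ with $C$ independent of $N$. Since $\int w_N=\int w$, (3) shows that the integrals $\int w_N^a$ are bounded. As $w_N\to w$ in $L^1$, Fatou's lemma along a subsequence gives $w^a\in L^1$. Fejér's theorem now gives $w_N\to w$ in $L^{\max(1,a)}$, and therefore $w_N^a\to w^a$ in $L^1$.

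Pass to a subsequence along which $b_N\to b$ weak\* in $L^\infty$, and put $u=bw^a$. Then $u\sim w^a$, and for every $q\in L^\infty$,
$$\int qu_N=\int qb_Nw^a+o(1)\longrightarrow\int qu .$$
Taking $q=|f|^2$ and $q=|Rf|^2$ transfers (2) to $u$. ∎

## 4. Proof of the theorem

**Step 1: power boundedness.** For $n\ge1$ and a polynomial $f$,
$$T^nf=\lambda_0^nQ_0f+\sum_{j\ge1}(\lambda_j^n-\lambda_{j-1}^n)Q_jf .$$
The coefficients are nonnegative and have sum at most $1$. Hence
$$\sup_n\|T^n\|_u\le\|R\|_u\qquad\text{for every }u\sim w.\tag{4}$$
In particular, $T$ extends to a power-bounded operator on $H^2(w)$.

**Step 2: powers of $T$ give condition (1).** Let $\sec\varphi>\kappa(T)$, and choose an equivalent Hilbert norm with $\sup_n\|T^n\|_*<\sec\varphi$. Put
$$\delta_j=1-\lambda_j,\qquad n_j=\big\lceil(\delta_{j-1}\delta_j)^{-1/2}\big\rceil .$$
Then $n_j\delta_{j-1}\to\infty$ and $n_j\delta_j\to0$, while
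$$0\le\lambda_k^{n_j}\le e^{-n_j\delta_{j-1}}\quad(k<j),\qquad 1-n_j\delta_j\le\lambda_k^{n_j}\le1\quad(k\ge j).$$
Fix $N$ and $0\le i<N$. By these estimates, the diagonal operators
$$z^{-m}\big(T^{n_{m+i}}-Q_{m+i}\big)z^m$$
on the fixed finite-dimensional space $E_{0,N}$ tend to zero as $m\to\infty$. Multiplication by $z^m$ is an isometry for $\|\cdot\|_w$, and the two norms are equivalent. So, for large $m$, the operators $Q_m,\dots,Q_{m+N-1}$ have $*$-norm at most $\sec\varphi$ on $E_{m,N}$. Every other $Q_j$ is zero or the identity there. Thus (1) holds.

**Step 3: the lower bound.** For $\varphi$ as in Step 2, the Proposition gives $w^a\in A_2$ whenever $0<a<\pi/(2\varphi)$. Hence $p\ge\pi/(2\varphi)>1$, and so $\sec\varphi\ge\sec(\pi/(2p))$. Letting $\sec\varphi$ decrease to $\kappa(T)$ gives $\kappa(T)\ge\sec(\pi/(2p))$.

**Step 4: the upper bound.** Let $a>1$ with $w^a\in A_2$, and choose $\varphi$ with $\|R\|_{w^a}\le\sec\varphi$. Then (1) holds for $H^2(w^a)$ with its own norm. The Proposition, applied to the weight $w^a$ and the exponent $1/a$, gives $u\sim w$ with $\|R\|_u\le\sec(\varphi/a)$. By (4),
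$$\kappa(T)\le\sec\frac{\varphi}{a}\le\sec\frac{\pi}{2a}.$$
Letting $a$ tend to $p$ through such values completes the proof. ∎

## 5. Peller's question

The examples are power weights, as in [KL]; their use goes back to Babenko [B].

**Corollary.** *For every $c>1$ there is a Hilbert space operator $T$ with $\sup_n\|T^n\|=\kappa(T)=c$.*

*Proof.* For $0<\beta<1$ and $0<r<1$, apply Lemma 2 to $(1-rz)^{-\beta}$ with $\varphi=\pi\beta/2$. Since $|1-z|\le2|1-rz|$ on $\mathbb T$, dominated convergence as $r\to1$ gives
$$\|R\|_{|1-z|^{-\beta}}\le\sec(\pi\beta/2).\tag{5}$$
For $\beta\ge1$, the function $|1-z|^{-\beta}$ is not integrable.

Choose $\alpha\in(0,1)$ with $\sec(\pi\alpha/2)=c$. Take $w=|1-z|^{-\alpha}$ and $\lambda_k=1-1/(k+1)!$. Then $p=1/\alpha$, so the theorem gives $\kappa(T)=c$. By (4) and (5), $\sup_n\|T^n\|\le c$. ∎

**A shortcut when the exact value is not needed.** The fact that $\kappa(T)$ can be arbitrarily large needs only (5) and Steps 1 and 2, followed by a bisection argument. The bisection is of the kind used for bases by McCarthy–Schwartz and Gurarii–Gurarii; see [N].

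Take $w=|1-z|^{-\alpha}$ and $\sec\varphi>\kappa(T)$. Use the norm and a block $E_{m,N}$ from Step 2, with $N=2^\ell$. Suppose that $x,y\in E_{m,N}$ and that all frequencies of $x$ precede those of $y$. By (1), $\cos\varphi\,\|y\|_*\le\|y-tx\|_*$ for all $t\in\mathbb C$. Minimizing in $t$ gives $|\langle x,y\rangle_*|\le\sin\varphi\,\|x\|_*\|y\|_*$, and so
$$\|x+y\|_*^2\le(1+\sin\varphi)\big(\|x\|_*^2+\|y\|_*^2\big).$$
Bisecting $D=z^m+\dots+z^{m+N-1}$ through $\ell$ levels yields
$$\|D\|_w^2\le CN(1+\sin\varphi)^\ell,$$
with $C$ independent of $\ell$. On the arc $|\arg z|\le1/N$ we have $|D|\ge N/2$ and $w\ge N^\alpha$, so $\|D\|_w^2\ge N^{1+\alpha}/(4\pi)$. Letting $\ell\to\infty$ gives $\sin\varphi\ge2^\alpha-1$. Hence $\kappa(T)\to\infty$ as $\alpha\to1$.
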